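# Free-knot spline posteriors are spatially adaptive, without repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw a Poisson number of independent uniform knots and independent bounded B-spline coefficients. We prove that the resulting posterior matches, simultaneously at all points of polynomial regularity, the rate of a local polynomial estimator with the ideal local bandwidth. This holds for splines of every order, in Gaussian, binary and Poisson regression, for Poisson processes, and in density estimation. It settles a problem left open by Ročková and Rousseau, and shows that the repulsion between knots which they expected to be necessary is not needed. With a geometric number of knots, even uniform consistency in supremum norm can fail.

## 1. The problem and previous results

Priors on splines with random knots [Gr, DMS, DGK] were designed to estimate a function well where it is smooth, even if it is rough elsewhere. We ask whether their posteriors actually do so. The best previous results are the following.

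* **Random knots, global loss.** Belitser and Serra [BS] proved adaptive Hellinger and $L^2$ rates, up to logarithms, for priors that exclude or exponentially suppress close knots. Pyeon, Lim and Jeong [PLJ] recently obtained near-oracle global rates for splines on shape-regular random triangulations. Both use the testing method, which does not give pointwise rates.
* **Supremum norm, one global smoothness exponent.** Yoo and Ghosal [YG] treat splines with deterministic knots. Adaptive rates are known for spike-and-slab priors [HRS, YRR, CM, Na] and for abstract sieve priors [HRS]. For log-density priors, Naulet's rate [Na] is optimal for smoothness above $1/2$ and loses a factor $\log n$ otherwise.
* **Spatially varying smoothness.** Ročková and Rousseau [RR] proved local adaptation in Gaussian models for spike-and-slab wavelets and, up to a logarithm, for Bayesian CART. For free knots they treat piecewise constant functions, local exponents at most 1, and a specially designed repulsive prior.

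After their Theorem 6, Ročková and Rousseau point to "free-knot splines, which have typically been devised to adapt spatially but for which no proofs exist". They add: "we believe that some form [of] repulsion is necessary". We resolve both points.

We start from the key idea of [BS]: a spline is Lipschitz in its knots, so locating a knot costs only a polynomial factor in the sample size. They apply this to separated knots, to bound a global entropy. We apply it to nearly coincident knots, which cut a spline into unrelated parts. This localizes the posterior. A second comparison then shows that the posterior separates the knots by itself. Comparing a bad set directly with a better one is in the spirit of [HRS], and our comparisons resemble the birth and death moves of [Gr].

## 2. Results

Throughout, $L=\log n$. "Polynomial" means polynomial of degree less than a fixed integer $q\ge1$.

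**The prior $\Pi$.** Fix $\lambda,\Theta>0$ and a probability density $\psi$ on $[-\Theta,\Theta]$ that is bounded away from $0$ and $\infty$. Draw $k\sim\mathrm{Poisson}(\lambda)$ and then $k$ independent uniform knots in $(0,1)$. Add $q$ copies of each of $0$ and $1$, and let $B_1,\dots,B_{k+q}$ be the B-splines of order $q$. Put $f=\sum_i\theta_iB_i$, with $\theta_i$ independent of density $\psi$. Nothing in the prior depends on $n$.

**The models.**

* **(R)** We observe independent $Y_1,\dots,Y_n$ at fixed points $x_i\in[0,1]$. They are $N(f_0(x_i),\sigma^2)$ with $\sigma$ known, or Bernoulli with logit $f_0(x_i)$, or Poisson with log-mean $f_0(x_i)$. For a constant $\nu\ge1$, the measure $\mu=n^{-1}\sum_i\delta_{x_i}$ satisfies
$$\nu^{-1}|T|\le\mu(T)\le\nu|T|\quad\text{for all intervals }T\subset[0,1]\text{ with }|T|\ge\nu L/n.\tag{1}$$
* **(P)** We observe a Poisson process on $[0,1]$ with intensity $ne^{f_0}$. Here $\mu$ is Lebesgue measure and $\nu=1$.

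Condition (1) holds for equispaced designs. It also holds, with probability tending to one, for samples from a density bounded away from $0$ and $\infty$.

**The benchmark.** Define
$$\omega(x,h)=\inf_{P\text{ polynomial}}\ \sup_{y\in[0,1],\,|y-x|\le h}|f_0(y)-P(y)|,\qquad R_n(x)=\inf_{0<h\le1}\max\Big\{\omega(x,h),\sqrt{\tfrac{L}{nh}}\Big\}.$$
This is the ideal local bandwidth rate of frequentist spatial adaptation [LMS, GN].

Write $\Pi_n$ for the posterior and $E$ for expectation under the truth. A property holds *with posterior probability at least $1-\varepsilon$* if $E\,\Pi_n(\text{it fails})\le\varepsilon$.

**Theorem 1.** Fix model (R) or (P), a number $\Theta_0>0$ and $\gamma\in(0,1/2)$. There is $\Theta_*$, depending only on $q$, $\Theta_0$ and the model, such that every prior as above with $\Theta\ge\Theta_*$ admits constants $M,n_0$ with the following property.

Let $n\ge n_0$ and let $f_0$ be any Borel function with $|f_0|\le\Theta_0$. With posterior probability at least $1-n^{-\gamma/2}$, simultaneously for all $x\in[0,1]$ with $R_n(x)\le n^{-\gamma}$:

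(a) $|f(x)-f_0(x)|\le MR_n(x)$;

(b) every B-spline whose support contains $x$ has support of length at least $L/(MnR_n(x)^2)$.

No smoothness is assumed away from $x$, and the endpoints of $[0,1]$ are included. Part (b) says that the posterior creates the repulsion that the prior lacks.

**Theorem 2 (density estimation).** Let $X_1,\dots,X_n$ be i.i.d. with density $e^{f_0}$ on $[0,1]$, where $|f_0|\le\Theta_0$ and $\sup_xR_n(x)\le n^{-\gamma}$. Use the log-spline prior $p_f=e^f/\int e^f$, $f\sim\Pi$, with $\psi$ uniform and $\Theta\ge\Theta_*(q,\Theta_0)$. There are $M,n_0$, not depending on $f_0$, such that for $n\ge n_0$, with posterior probability at least $1-6n^{-\gamma/2}$,
$$|\log p_f(x)-f_0(x)|\le MR_n(x)\quad\text{for all }x\in[0,1].$$

**Corollary 3.** In all these models the following bounds hold with posterior probability tending to one, uniformly over the stated classes with $|f_0|\le\Theta_0$. In density estimation, read $\log p_f$ for $f$.

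(i) Let $\alpha:[0,1]\to[\alpha_0,q]$ be arbitrary, with $\alpha_0>0$. Suppose each $x$ has a polynomial $P_x$ with $|f_0(y)-P_x(y)|\le H|y-x|^{\alpha(x)}$ for $|y-x|\le h_0$. Then
$$|f(x)-f_0(x)|\le C\Big(\frac{\log n}{n}\Big)^{\alpha(x)/(2\alpha(x)+1)}\quad\text{for all }x.$$

(ii) Let $s\le q$ be a positive integer, $1\le p<\infty$ and $sp>1$. Suppose $f_0\in W^{s,p}$ with $\|f_0^{(s)}\|_p\le H$. Then for $1\le r\le\infty$ with $r\ne p(2s+1)$,
$$\|f-f_0\|_r\le C(L/n)^{\beta},\qquad\beta=\min\Big\{\frac{s}{2s+1},\ \frac{s-1/p+1/r}{2s+1-2/p}\Big\}.$$

For constant $\alpha$, (i) is the minimax supremum-norm rate [St], with no extra logarithm, for every $\alpha\in(0,q]$. The exponents in (ii) are the minimax ones [Ne].

The law of the number of knots matters.

**Proposition 4.** Take $q=1$ and Gaussian regression with $\sigma=1$ and $x_i=i/n$. Replace the Poisson law of $k$ by any fixed geometric law. For every $\alpha\in(0,1/2)$ there are functions $f_{0,n}$, with $\alpha$-Hölder constant at most $2\pi$ and $\|f_{0,n}\|_\infty\to0$, such that under $f_{0,n}$
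$$E\,\Pi_n\big(\|f-f_{0,n}\|_\infty>\Theta/2\big)\to1.$$

**Scope.** The prior uses a bound on $\|f_0\|_\infty$, but no smoothness information. Given any $M_n\to\infty$, one can dispense with this bound, at the price of replacing $M$ by $M_n$ and obtaining posterior probability $1-o(1)$. To do so, apply the theorems with $\Theta_0=j$ and $\gamma=1/(j+2)$, and let $j\to\infty$ slowly enough with $n$. We make no claim about unbounded coefficient priors.

## 3. Preliminaries

Constants $c,C$ depend only on $q$, $\Theta_0$, the model and the prior. We always take $n$ large, uniformly in $f_0$. We ignore the null event that a knot falls on one of finitely many prescribed points.

### Splines

A polynomial on an interval $T$ has the following elementary properties. Its total variation is at most $2q$ times its supremum norm. Its modulus is at least half its supremum norm on a subinterval of length $c_q|T|$. Its supremum norm on $T$ is at most $C_q$ times that on any subinterval of length $|T|/2$.

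The *clamped basis* on an interval is the B-spline basis with $q$-fold knots at both ends. Without interior knots it is the Bernstein basis. We use two standard facts [dB, Ra].

**(S1)** B-splines are nonnegative, locally linearly independent, and sum to one. Inserting a knot replaces the coefficients of a spline by convex combinations of them.

**(S2)** Let $B_i$ have knots $t_i,\dots,t_{i+q}$. Suppose $f=\sum_j\theta_jB_j$ equals the polynomial $Q$ on a knot-free interval $T\subset\operatorname{supp}B_i$. Then
$$\theta_i=\widehat Q(t_{i+1},\dots,t_{i+q-1}),$$
where the blossom $\widehat Q$ is the symmetric multi-affine function with $\widehat Q(x,\dots,x)=Q(x)$.

By rescaling and equivalence of norms, (S2) gives a constant $\kappa=\kappa(q)\ge1$ with
$$|\theta_i|\le\kappa\sup_T|f|\qquad\text{whenever }|T|\ge|\operatorname{supp}B_i|/(4q).\tag{2}$$

The next lemma is a pointwise version of [BS, Lemma 2] that needs no separation between knots.

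**Lemma 5.** Let $t,t'$ be clamped knot vectors of equal length, with multiplicities at most $q$ and $\max_j|t_j-t_j'|\le\varepsilon$. Suppose $|x-t_j|\ge\Delta\ge2\varepsilon$ whenever $t_j\ne t_j'$. Then $\sum_i|B_i(x)-B_i'(x)|\le C\varepsilon/\Delta$.

*Proof.* Move $t$ linearly to $t'$. The index $j$ of the knot interval containing $x$ does not change. By the de Boor–Cox recursion, the $q$ possibly nonzero values $B_i(x)$ are fixed polynomial expressions in boundedly many ratios $(x-t_l)/(t_m-t_l)\in[0,1]$, with $l\le j<m$. If $t_l$ or $t_m$ moves, the denominator stays at least $\Delta/2$, so the ratio changes by at most $2\varepsilon/\Delta$. ∎

### Likelihood and noise

In each model the log-likelihood is $\int f\,dN-n\int b(f)\,d\mu$, where $N$ is a random signed measure and $b''>0$. Explicitly, $b(v)$ is $v^2/(2\sigma^2)$, $\log(1+e^v)$ or $e^v$. Put
$$W=N-nb'(f_0)\mu,\qquad D(u,v)=b(v)-b(u)-b'(u)(v-u),$$
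$$\ell_S(f)=\int_S(f-f_0)\,dW-n\int_SD(f_0,f)\,d\mu,\qquad\ell=\ell_{[0,1]}.$$
Then $d\Pi_n\propto e^{\ell}\,d\Pi$. On bounded sets, $D(u,v)\asymp(u-v)^2$. For every deterministic bounded $g$ and Borel set $S$,
$$E\,e^{\ell_S(g)}\le1,\tag{3}$$
because $e^{\ell_S(g)}$ is a likelihood ratio.

We prove Theorem 1 also in an auxiliary model **(P′)**, in which an i.i.d. sample from the density $e^{f_0}$ is analysed with the likelihood of (P). Inequality (3) still holds. Indeed, its left side equals $(Ze^{1-Z})^n$ with $Z=\int_Se^g+\int_{S^c}e^{f_0}$.

A *window* is an interval $I=[z-h,z+h]\cap[0,1]$, where $h\le1/4$ is a power of $2$ and $z\in(h/4)\mathbb Z\cap[0,1]$. There are at most $5/h$ windows for each $h$. Call $I$ *regular* if $h\ge n^{2\gamma-1}$ and some polynomial $P_I$ satisfies
$$\sup_I|f_0-P_I|\le r_I:=\sqrt{L/(nh)}.$$
Fix such a $P_I$. For large $n$ there are at most $n$ regular windows, and $r_I\le1$.

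In Section 6 we attach to each regular window a deterministic family of at most $n$ subintervals, called test intervals. The constant in the next lemma does not depend on that family.

**Lemma 6.** There is an event $G$ of probability at least $1-1/n$ on which
$$\Big|\int_TQ\,dW\Big|\le C\sup_T|Q|\,\big(\sqrt{n|T|L}+L\big)\tag{4}$$
for all intervals $T$ and polynomials $Q$, and
$$\Big|\int_S(P_I-f_0)\,dW\Big|\le Cr_I\big(\sqrt{n|S|L}+L\big)\tag{5}$$
whenever $I$ is regular and $S$ is $I$ or one of its test intervals.

*Proof.* Let $S$ be an interval, $|g|\le1_S$ and $|\tau|\le1$. By (3) applied to $f_0+\tau g$, and by (1),
$$E\exp\Big(\tau\int g\,dW\Big)\le\exp\big(C\tau^2(n|S|+L)\big).$$
Take $\tau=\pm\sqrt{L/(n|S|+L)}$. Markov's inequality gives $|\int g\,dW|\le C(\sqrt{n|S|L}+L)$ outside an event of probability $n^{-5}$. A union bound gives (5).

It also gives (4) for $Q=1$. In (R) it suffices to consider closed intervals whose endpoints are design points. In (P) and (P′), use $N\ge0$ to sandwich $T$ between intervals with endpoints in $n^{-1}\mathbb Z$, at a cost $O(1)$. Integration by parts and the bound on total variation give (4) for general $Q$. ∎

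## 4. Cutting the posterior

From now on we require $\Theta_*\ge2\kappa(\Theta_0+1)$.

**Lemma 7.** Let $I=[a,a']$ have length at least $1/n$, and let $P$ be a polynomial with $|P|\le\Theta_0+1$ on $I$. Let $\mathcal B$ be an event determined by the knots in $I$ and by $f|_I$. On $G$,
$$\Pi_n(\mathcal B)\le n^{C_0}\sup_\tau\int_{\mathcal B}e^{\ell_I(f)-\ell_I(P)}\,d\Pi(f\mid\tau),$$
where $C_0$ is a constant and $\tau$ ranges over configurations of the knots outside $I$.

*Proof.* Condition on $\tau$ and on the coefficients $\vartheta$ of the B-splines that vanish on $I$. Under the prior, the $k$ knots in $I$ still form a Poisson process, and the remaining $k+q$ coefficients are independent with density $\psi$. The restriction $f|_I$ does not involve $\vartheta$.

Let $\Lambda$ be the supremum of $\ell_{I^c}(f)$ over all splines compatible with $(\tau,\vartheta)$ and with coefficients in $[-\Theta,\Theta]$. The numerator of the conditional posterior probability of $\mathcal B$ is at most $e^\Lambda\int_{\mathcal B}e^{\ell_I}\,d\Pi(\cdot\mid\tau)$. It therefore suffices to prove
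$$\int e^{\ell}\,d\Pi(\cdot\mid\tau,\vartheta)\ge n^{-C_0}e^{\Lambda+\ell_I(P)}.\tag{6}$$

Choose a compatible $f^*$ with $\ell_{I^c}(f^*)\ge\Lambda-1$. Let $g=f^*$ on $I^c$ and $g=P$ on $I$. Apart from its values at $a$ and $a'$, $g$ is a spline with knots $\tau$ and $q$-fold knots at $a$ and $a'$. (No knots are added at an endpoint equal to $0$ or $1$.) Its coefficients are $\vartheta$ and at most $3q$ others. Of these, $q$ are the Bernstein coefficients of $P$, and the rest come from $f^*$ by knot insertion. By (2) and (S1), they all lie in $[-\Theta,\Theta]$.

Move the added copies of $a$ to arbitrary positions in $(a,a+n^{-3})$, and those of $a'$ to arbitrary positions in $(a'-n^{-3},a')$. Perturb the at most $3q$ free coefficients by at most $n^{-2}$, staying in $[-\Theta,\Theta]$. The resulting set of splines $f$ has conditional prior mass at least $n^{-C}$.

By Lemma 5, $|f-g|\le Cn^{-2}$ at distance at least $1/n$ from $\{a,a'\}$. Everywhere, $|f-g|\le2\Theta$. Moreover $f-g$ vanishes outside the supports of the free B-splines, so it has boundedly many nonzero polynomial pieces. By (4) and (1),
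$$|\ell(f)-\ell(g)|\le\Big|\int(f-g)\,dW\Big|+Cn\int|f-g|\,d\mu\le CL.$$
Since $\ell(g)\ge\Lambda-1+\ell_I(P)$, this proves (6). ∎

## 5. Two local bounds

The first bound will keep modified coefficients inside $[-\Theta,\Theta]$.

**Lemma 8.** There is $\Theta_2$, depending only on $q$, $\Theta_0$ and the model, with the following property. Call $f$ *tame* if $|f|\le\Theta_2$ on every knot-free interval of length at least $8L^2/n$. On $G$, $\Pi_n(f\text{ is not tame})\le1/n$.

*Proof.* Divide $[0,1]$ into equal cells of length $\delta\in[L^2/n,2L^2/n]$. By strict convexity of $b$,
$$D(u,v)-D(u,0)\ge c'|v|-C'\qquad(|u|\le\Theta_0,\ v\in\mathbb R),$$
where $c',C'>0$ depend only on $b$ and $\Theta_0$.

If a cell $S$ contains no knot, then (1) gives $\int_S|f|\,d\mu\ge c_q\delta\sup_S|f|/(2\nu)$. So there is $\Theta_1$, independent of the prior, such that $\sup_S|f|>\Theta_1$ implies
$$\ell_S(f)-\ell_S(0)\le\int_Sf\,dW-n\delta\le CL^{3/2}-L^2.$$
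Apply Lemma 7 with $P=0$ and sum over the cells. Outside a set of posterior mass $n^{C_0+1}e^{-L^2/2}$, we have $|f|\le\Theta_1$ on all knot-free cells. Such cells cover at least half of any knot-free interval of length at least $4\delta$. Take $\Theta_2=C_q\Theta_1$. ∎

We now fix
$$\Theta_*=\max\{2\kappa(\Theta_0+1),\ \kappa\Theta_2\}.$$

Let $I$ be a regular window. The $k_I$ knots in $I$ cut it into $k_I+1$ pieces $T$. Define the *energy*
$$\mathcal E_I(f)=n\sum_T|T|\sup_T|f-P_I|^2.$$
Expand $(f-P_I)|_I=\sum_ic_iB_i$ in the clamped basis on $I$. Applying (2) to the longest piece in each support gives
$$|c_i|\le\kappa\sqrt{\frac{q\,\mathcal E_I(f)}{n\,|\operatorname{supp}B_i|}}.\tag{7}$$
The original B-splines supported in $I$ belong to this basis. For them, (S2) gives
$$c_i=\theta_i-\widehat P_I(t_{i+1},\dots,t_{i+q-1}),\qquad|c_i|\le2\Theta.\tag{8}$$
The inequality holds because this blossom value is a convex combination of the Bernstein coefficients of $P_I$ on $I$.

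**Lemma 9.** There is a constant integer $K>q$ such that, for every regular window $I$,
$$E\big[1_G\,\Pi_n(k_I>K\text{ or }\mathcal E_I>KL)\big]\le2n^{-3}.$$

*Proof.* Write $P=P_I$ and $k=k_I$. On a piece $T$, put $a_T=\sup_T|f-P|\le C$. Then
$$n\int_T(f-P)^2\,d\mu\ge cn|T|a_T^2-CL.$$
This follows from (1) if $c_q|T|\ge\nu L/n$, and is trivial otherwise. On $I$ we also have $D(f_0,f)-D(f_0,P)\ge c(f-P)^2-Cr_I^2$, and $n\mu(I)r_I^2\le CL$. Together with (4) and the arithmetic-geometric mean inequality, these give
$$\ell_T(f)-\ell_T(P)\le CL-cn|T|a_T^2.\tag{9}$$
Sum (9) over the pieces and apply Lemma 7. For a large enough constant $C_1$, on $G$,
$$\Pi_n\big(\mathcal E_I>C_1(k+1)L\big)\le n^{-3}.$$

It remains to treat $\mathcal B=\{k\ge K_0,\ \mathcal E_I\le C_1(k+1)L\}$ for a large constant $K_0\ge2q$. Let $u_1<\dots<u_k$ be the knots in $I$. For $i\le k-q$, let $\theta_i$ be the coefficient of the B-spline with knots $u_i,\dots,u_{i+q}$. By (7), on $\mathcal B$ the vector $(u,\theta_1,\dots,\theta_{k-q})$ lies in the set $\Omega_k$ defined by
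$$|\theta_i-\widehat P(u_{i+1},\dots,u_{i+q-1})|\le C\sqrt{\frac{kL}{n(u_{i+1}-u_i)}},\qquad i\le k-q.$$
Integrating over the coefficients and then over the gaps gives
$$\Pi(\Omega_k)\le C^k(kL/n)^{(k-q)/2}.$$
For $2q\le k\le\sqrt n$ this is at most $n^{-k/9}$. For $k>\sqrt n$ we have $\Pi(\Omega_k)\le\lambda^k/k!\le n^{-k/9}$.

Let $g=f$ on $[u_q,u_{k-q+1})$ and $g=P$ on the rest of $I$. This function depends only on $(u,\theta_1,\dots,\theta_{k-q})$. Hence
$$U=\sum_{k\ge K_0}\int_{\Omega_k}e^{\ell_I(g)}\,d\Pi(\cdot\mid\tau)$$
does not depend on $\tau$. By (3) and Fubini's theorem, $EU\le2n^{-K_0/9}$.

On $G$, applying (9) to the $2q$ remaining pieces gives $\ell_I(f)\le\ell_I(g)+CL$, and (5) gives $\ell_I(P)\ge-CL$. Lemma 7 now yields $1_G\Pi_n(\mathcal B)\le n^CU$, with $C$ independent of $K_0$. Choose $K_0$ so that $2n^{C-K_0/9}\le n^{-3}$, and then $K\ge K_0\max(1,C_1)$. ∎

## 6. The posterior separates the knots

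Lemma 9 still allows a tall, narrow spike carried by $q+1$ close knots. We now rule this out.

Let $A\ge2$ be a constant to be chosen, and put $\eta=A^{-K-3}/4$. **Constants $c,C$ do not depend on $A$**, although the threshold for $n$ may.

For a regular window $I$ with parameters $z,h$, consider all pairs
$$y\in\eta h\mathbb Z\cap[0,1],\quad|y-z|\le h/2,\qquad d=2\eta hA^j,\quad0\le j\le K+2,$$
for which the annulus $\{x\in\mathbb R:d<|x-y|\le Ad\}$ contains neither $0$ nor $1$. Each such pair defines a *test interval* $J$ and its enlargement $J^+$:
$$J=[y-d,y+d]\cap[0,1],\qquad J^+=[y-Ad,y+Ad]\cap[0,1].$$
The number of pairs per window is bounded by some $C_A$. We have $Ad\le h/2$, $J^+\subset I$ and $d\le|J|\le2d$. For large $n$, also $d\ge8\nu L^2/n$.

The set $J^+\setminus J$ consists of one or two intervals of length $(A-1)d$, which we call *flanks*. If there are two flanks, put $p_0=q$. If there is one, then $J$ contains $0$ or $1$, and we put $p_0=0$.

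Let $\mathcal B_J$ be the event that all of the following hold:

* $f$ is tame, $k_I\le K$ and $\mathcal E_I\le KL$;
* the flanks contain no knots;
* $J$ contains more than $p_0$ of the random knots.

**Lemma 10.** $E[1_G\,\Pi_n(\mathcal B_J)]\le Cn^{C/\sqrt A}\sqrt{hL/n}$.

*Proof.* We compare $f$ with splines that have exactly $p_0$ knots in $J$ and equal $f$ outside $J$. Write $P=P_I$. Condition on the knots $\tau$ outside $J$. We may assume that none of them lies in a flank.

**Step 1: coordinates.** Let $\mathcal V$ be the finite-dimensional space of functions on $[0,1]\setminus J$ that are splines with knots $\tau$ on each component. Fix a basis of $\mathcal V$. Let $\Delta_p$ be the set of increasing $p$-tuples in $J$, with $\Delta_0$ a point of mass one.

For $p\ge p_0$ and $u\in\Delta_p$, consider the B-splines with knots $\tau\cup u$. Exactly $p-p_0$ of them are supported in $J$. Call these *inner*, and note that they depend only on $u$. Call the others *outer*. Since $p\ge p_0$, no B-spline reaches both sides of $J$. Hence the restrictions of the outer B-splines form a basis of $\mathcal V$. Let $T_u\varphi$ be the coefficient vector of $\varphi\in\mathcal V$ in that basis.

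At most $2q$ outer B-splines meet $J$. By (S2), the other coordinates of $T_u\varphi$ do not depend on $u$. If an outer $B_i$ meets $J$, then $\operatorname{supp}B_i\setminus J$ consists of at most $q$ knot-free intervals, one of which contains a flank. The longest of them, $S_i$, satisfies $|S_i|\ge d$ and $|\operatorname{supp}B_i|\le(q+2)|S_i|$. So (2) gives
$$|(T_u\varphi)_i|\le\kappa\sup_{S_i}|\varphi|.\tag{10}$$

By (S1), $\|\varphi\|_\infty\le\|T_{u'}\varphi\|_\infty$ for every $u'$. Thus $T_uT_{u'}^{-1}$ has absolute row sums at most $\kappa$, and it differs from the identity in at most $2q$ rows. Therefore
$$|\det T_u|\le\kappa^{2q}|\det T_{u'}|\qquad(u\in\Delta_p,\ u'\in\Delta_{p_0}).\tag{11}$$

Parametrize $f$ by $u$, by $\varphi=f|_{J^c}$, and by the vector $c$ of inner coefficients, centred as in (8). Up to a factor independent of $(p,u,\varphi,c)$, the conditional posterior density is
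$$\lambda^p\,|\det T_u|\,\Psi(u,\varphi,c)\,e^{\ell_{J^c}(\varphi)}\,e^{\ell_J(f)}.\tag{12}$$
Here $\Psi$ is the product of $\psi$ over all the coefficients of $f$.

**Step 2: the competitors.** Let $f\in\mathcal B_J$ have coordinates $(u,\varphi,c)$. For each $u'\in\Delta_{p_0}$, there is a unique spline $f'$ with knots $\tau\cup u'$ that extends $\varphi$. By tameness and (10), its at most $2q$ changed coefficients are bounded by $\kappa\Theta_2\le\Theta$. Since $p\le K$, it follows that
$$\lambda^p\,\Psi(u,\varphi,c)\le C\lambda^{p_0}\,\Psi(u',\varphi).\tag{13}$$

**Step 3: likelihoods.** Put $s=s_{u,c}=\sum_{i\text{ inner}}c_iB_i$. This function does not involve $\tau$ or $\varphi$. We claim that on $G$,
$$\ell_J(f)\le\ell_J(f_0+s)+CL/\sqrt A,\qquad\ell_J(f')\ge-CL/\sqrt A.\tag{14}$$

Each flank lies in a piece of $I$ of length at least $Ad/2$. So the energy bound gives $|\varphi-P|\le\sqrt{2KL/(nAd)}$ on the flanks.

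Expand $f-P$ in the clamped basis on $J^+$. By (S2), the inner terms sum to $s$. Every other basis function has a flank in its support, and a flank has length at least $|J^+|/4$. By (2), the sum $e$ of these other terms satisfies $|e|\le\kappa\sqrt{2KL/(nAd)}$. Since $Ad\le h$, on $J$ we have
$$f=f_0+s+v,\qquad v=e+P-f_0,\qquad|e|+r_I\le\rho:=C\sqrt{L/(nAd)}.$$

The function $e$ has at most $K+1$ pieces. By (4) and (5),
$$\Big|\int_Jv\,dW\Big|\le C\rho\sqrt{ndL}\le CL/\sqrt A.$$
By convexity of $b$ and the bound $|s|\le2\Theta$,
$$D(f_0,f_0+s+v)\ge D(f_0,f_0+s)-C\rho|s|.$$
From (1) we get $n\int_I(f-P)^2\,d\mu\le C\mathcal E_I+C(K+1)L\le CL$, and hence $n\int_Js^2\,d\mu\le CL$. The Cauchy–Schwarz inequality then gives
$$n\rho\int_J|s|\,d\mu\le C\rho\sqrt{nd}\,\sqrt L\le CL/\sqrt A.$$
This proves the first part of (14).

The same decomposition applies to $f'$, with $s=0$. It gives $\ell_J(f')\ge-CL/\sqrt A-Cnd\rho^2$, which proves the second part.

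**Step 4: integration.** By (7) and (8), on $\mathcal B_J$ the vector $c$ lies in
$$\mathcal C(u)=\Big\{c:\ |c_i|\le\min\Big(2\Theta,\ C\sqrt{L/(n|\operatorname{supp}B_i|)}\Big)\text{ for all inner }i\Big\}.$$
Define
$$V_J=\sum_{p=p_0+1}^K\int_{\Delta_p}\int_{\mathcal C(u)}e^{\ell_J(f_0+s_{u,c})}\,dc\,du.$$
This random variable depends on neither $\tau$ nor $\varphi$.

Fix $\varphi$. By (11), (13) and (14), the integral of (12) over the section of $\mathcal B_J$ at $\varphi$ is at most $Cn^{C/\sqrt A}V_J$ times the value of (12) at $(u',\varphi)$, for every $u'\in\Delta_{p_0}$. Average over $\Delta_{p_0}$, which has volume at least $d^{p_0}/p_0!$. Then integrate over $\varphi$ and remove the conditioning on $\tau$. We obtain
$$1_G\,\Pi_n(\mathcal B_J)\le Cn^{C/\sqrt A}\,d^{-p_0}\,V_J.$$

By (3), $EV_J$ is at most the volume of the domain of integration. If $p_0=q$, some inner support contains $[u_1,u_2]$. If $p_0=0$, some inner support is $[0,u_1]$ or $[u_p,1]$. Since $t^{-1/2}$ is integrable at $0$, in both cases
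$$EV_J\le C\sum_{p=p_0+1}^Kd^{\,p-1/2}\sqrt{L/n}\le Cd^{\,p_0}\sqrt{dL/n}.$$
As $d\le h$, the lemma follows. ∎

## 7. Proof of Theorem 1

Choose $A$ so that the exponent $C/\sqrt A$ in Lemma 10 is at most $\gamma/4$. Summing that lemma over all regular windows and test intervals gives at most
$$C\,C_A\,n^{\gamma/4}\sum_{h\text{ dyadic},\ h\ge n^{2\gamma-1}}\sqrt{\frac{L}{nh}}=O\big(\sqrt L\,n^{-3\gamma/4}\big).$$
Combine this with Lemmas 6, 8 and 9. With posterior probability at least $1-n^{-\gamma/2}$, the spline $f$ is tame, every regular window has $k_I\le K$ and $\mathcal E_I\le KL$, and no event $\mathcal B_J$ occurs. Fix such an $f$, and a point $x$ with $R:=R_n(x)\le n^{-\gamma}$.

**A window for $x$.** Put $h_x=L/(4nR^2)$. Since $R\ge\sqrt{L/n}$, we have $h_x\le1/4$. By the definition of $R$, some $h'>h_x$ has $\omega(x,h')<2R$.

Choose a dyadic $h\in(h_x/4,h_x/2]$ and a window $I$ with this $h$ and with $|z-x|\le h/4$. Then $I\subset[x-h_x,x+h_x]$ and $2R\le r_I\le4R$. Also $h\ge Ln^{2\gamma-1}/16$. So $I$ is regular.

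**Proof of (b).** Suppose some B-spline support contains $x$ and has length at most $\eta h$. Choose $y\in\eta h\mathbb Z\cap[0,1]$ with $|y-x|\le\eta h$. The $K+3$ annuli around $y$ from Section 6 are disjoint, and their intersections with $[0,1]$ lie in $I$. At most $K$ of them contain a random knot, and at most two contain $0$ or $1$. So one of them defines a test interval $J$ with knot-free flanks.

This $J$ contains all $q+1$ knots of the short B-spline. If $J$ has two flanks, all of them are random knots. Otherwise at least one of them is. In either case $\mathcal B_J$ occurs, a contradiction. So every support containing $x$ is longer than $\eta h\ge\eta L/(16nR^2)$.

**Proof of (a).** The supports of the clamped basis on $I$ are the intersections of the original supports with $I$. Since $I\supset[x-h/2,x+h/2]\cap[0,1]$, those containing $x$ have length at least $\eta h$. By (7) and (S1),
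$$|f(x)-f_0(x)|\le\kappa\sqrt{\frac{qKL}{n\eta h}}+r_I\le4\big(\kappa\sqrt{qK/\eta}+1\big)R_n(x).\qquad∎$$

## 8. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** The normalizing constant makes the likelihood nonlocal. We remove it by comparison with model (P′), and we take $\Theta_*$ from that model.

Let $m=\sum_k(\lambda/2\Theta)^k\,dt\,d\theta$, where $t$ ranges over ordered $k$-tuples of knots and $\theta$ over all of $\mathbb R^{k+q}$. The prior $\Pi$ is proportional to the restriction of $m$ to $\|\theta\|_\infty\le\Theta$. Put $\Theta'=2\Theta+1$. The restriction of $m$ to $\|\theta\|_\infty\le\Theta'$ is proportional to a prior of the same kind, with intensity $\lambda\Theta'/\Theta$. Let $\Pi_n'$ be its posterior in model (P′).

Write $f=g+z$, where $z=\log\int e^f$. The measure $m$ is invariant under adding a constant to all coefficients, so it factors as $m_0(dg)\,dz$. Let $\theta(g)$ be the coefficient vector of $g$, and let $\zeta$ have density proportional to $\exp(nz-ne^z)$. With respect to $\prod_ie^{g(X_i)}\,m_0(dg)$, the laws of $g$ under $\Pi_n$ and $\Pi_n'$ have densities proportional, respectively, to
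$$a(g)=\big|\{z:\|\theta(g)+z\|_\infty\le\Theta\}\big|,\qquad a'(g)=\Pr\big(\|\theta(g)+\zeta\|_\infty\le\Theta'\big).$$
Since $ne^\zeta$ is Gamma with shape $n$, Chernoff's bound gives $\Pr(|\zeta|>t)\le2e^{-nt^2/3}$ for $0<t\le1$.

Because $\int e^g=1$, we have $\min_i\theta_i(g)\le0\le\max_i\theta_i(g)$. So $a(g)>0$ forces $\|\theta(g)\|_\infty\le2\Theta$, and then $a'(g)\ge1/2$. Hence $a\le4\Theta a'$ everywhere. On $\mathcal A=\{\|\theta(g)\|_\infty\le\Theta/2\}$ we have $a\ge\Theta\ge\Theta a'$. For every event $\mathcal S$ concerning $g$, therefore,
$$\Pi_n(\mathcal S)\le4\,\Pi_n'(\mathcal S)/\Pi_n'(\mathcal A).\tag{15}$$

Apply Theorem 1 to $\Pi_n'$, with constant $M'$. When its conclusion holds, $\|f-f_0\|_\infty\le1/2$ for large $n$. Then $|z|\le1/2$ and $\|g\|_\infty\le\Theta_0+1$, so $g\in\mathcal A$ by (2).

Given $g\in\mathcal A$, the law of $z$ under $\Pi_n'$ is that of $\zeta$ conditioned on an event of probability at least $1/2$. So $|z|\le\sqrt{L/n}\le\inf_xR_n(x)$, except with conditional probability $4n^{-1/3}$.

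Let $\mathcal S$ be the event that $|g(x)-f_0(x)|>(M'+1)R_n(x)$ for some $x$, and put $\varepsilon=\Pi_n'(\mathcal S\cup\mathcal A^c)$. We have shown that $E\varepsilon\le n^{-\gamma/2}+4n^{-1/3}$. By (15),
$$\Pi_n(\mathcal S)\le\min\{1,\,4\varepsilon/(1-\varepsilon)\}\le5\varepsilon.$$
Since $g=\log p_f$ and $\gamma/2<1/3$, the theorem follows. ∎

**Proof of Corollary 3.** Here constants may also depend on the class and on $r$.

For (i), take $h=(L/n)^{1/(2\alpha(x)+1)}$ in the definition of $R_n(x)$, and take $\gamma<\alpha_0/(2\alpha_0+1)$.

For (ii), Taylor's formula gives
$$\omega(x,h)\le Ch^{s-1/p}\,\|f_0^{(s)}\|_{L^p([x-h,x+h]\cap[0,1])}.$$
Hence $\|R_n\|_\infty\le t_*:=C(L/n)^{(s-1/p)/(2s+1-2/p)}$, and the theorems apply at every point if $\gamma$ is small. By Fubini's theorem, also $\int\omega(x,h)^p\,dx\le Ch^{sp}$.

Put $\epsilon=(L/n)^{s/(2s+1)}$ and $r_0=p(2s+1)$. For $t\ge\epsilon$, the inequality $R_n(x)>t$ implies $\omega(x,L/(nt^2))>t$. By Markov's inequality, $|\{R_n>t\}|\le C(\epsilon/t)^{r_0}$. Integrating in $t$ gives $\|R_n\|_r\le C\epsilon$ for $r<r_0$, and $\|R_n\|_r^r\le C\epsilon^{r_0}t_*^{r-r_0}$ for $r_0<r<\infty$. These are the stated rates. ∎

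## 9. Proof of Proposition 4

Let the prior mass of $k$ be proportional to $\varrho^k$, with $0<\varrho<1$. Choose $\beta\in(1/2,1/(2\alpha+1))$. Put $m=\lfloor n^\beta\rfloor$, $\epsilon=m^{-\alpha}$ and $f_0(x)=\epsilon\sin(2\pi mx)$. This function has the required Hölder constant. Moreover $mL^2=o(n\epsilon^2)$ and $m^2/n\to\infty$.

Let $S$ be the set of gaps $((i-1)/n,i/n)$ that contain a knot, and put $s=|S|$.

**The posterior has $s>m/2$.** Place one knot in each of $\lceil mL\rceil$ equal cells, and choose each height within $\epsilon/L$ of a value of $f_0$ on its piece. This set of splines has prior mass at least $e^{-CmL^2}$, and on it $\|f-f_0\|_\infty\le C\epsilon/L$. Jensen's inequality on this set gives
$$\log\int e^\ell\,d\Pi\ge-CmL^2-Cn\epsilon^2/L^2-O_P(\sqrt n\,\epsilon/L)=-o_P(n\epsilon^2).$$

Now suppose $s\le m/2$. In at least $m/2$ periods of $f_0$, the spline $f$ takes a single value at the design points. So the vector $v=(f(x_i)-f_0(x_i))_i$ has $|v|^2\ge cn\epsilon^2$. It lies in one of at most $n^m$ fixed subspaces $F$ of dimension at most $m+2$. With $\xi$ the noise vector, a chi-square tail bound and a union bound give, uniformly in such $f$,
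$$\ell(f)=\langle\xi,v\rangle-\tfrac12|v|^2\le\max_F|\mathrm{proj}_F\,\xi|^2-\tfrac14|v|^2\le O_P(mL)-cn\epsilon^2.$$
Hence $\Pi_n(s\le m/2)\to0$ in probability.

**Many pieces contain no data.** The marginal likelihood of the knots depends only on $S$. Given $S$, the posterior mass of $k=s+j$ is therefore proportional to
$$w_j=(\varrho/n)^{s+j}\,(s+j)!\sum_{j_1+\dots+j_s=j}\ \prod_{i=1}^s\frac1{(j_i+1)!},$$
where the sum runs over nonnegative integers. Since $j_i!\le(j_i+1)!\le2^{j_i}j_i!$, the sum lies between $(s/2)^j/j!$ and $s^j/j!$. So for each fixed $j$,
$$w_{j+1}/w_j\ge c_j\,s^2/n\to\infty,$$
uniformly in $s>m/2$. Thus $k-s\to\infty$ in posterior probability.

There are $k-s$ pieces that lie between two knots in the same gap. They contain no design point, so given the knots their heights are still independent with density $\psi$ under the posterior. With probability tending to one, one of these heights exceeds $3\Theta/4$. Since $\|f_0\|_\infty\to0$, the proposition follows. ∎
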